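\documentclass{amsart}

\usepackage{amssymb}

\newtheorem*{claim}{Claim}
\newtheorem{fact}{Fact}
\newcommand\N{\mathbf{N}}
\newcommand\var{\boldsymbol{1}}

\title[a counter rules out idempotent means]{A counter rules out idempotent means \\ on free binary systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
A short proof is given of Moore's theorem that no mean on a free binary system is idempotent.
It uses one recursively defined counter and needs neither estimates nor a division into cases.
The same counter shows that the nonassociative form of Hindman's theorem
already fails for right associated products.
\end{abstract}

\maketitle

\section{Introduction}

By a \emph{binary system} we mean a pair \((S,*)\) in which \(S\) is a nonempty set and
\(*\) is any function from \(S \times S\) to \(S\).
A \emph{mean} on \(S\) is a finitely additive probability measure defined on all subsets of \(S\).
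Bounded functions can be integrated against means, and the product of two means is the mean
\[
\mu * \nu (X) := \int \nu(\{b \in S \mid a * b \in X\}) \ d\mu(a)
\qquad (X \subseteq S).
\]
We call \(\mu\) \emph{idempotent} if \(\mu * \mu = \mu\).

When \(*\) is associative, Ellis's Lemma provides an idempotent mean with values in \(\{0,1\}\).
This is the basis of the Galvin--Glazer proof of Hindman's finite sums theorem \cite{Hindman};
see \cite{HS}.
Moore conjectured nonassociative forms of both results \cite[Conjectures 1.3 and 1.4]{Moore_conj}
and showed that either would make Thompson's group \(F\) amenable.
He later disproved both conjectures in \cite{Moore}, whose main theorem is the following:
\begin{quote}
\emph{If \((S,*)\) is the free binary system on any nonempty set of generators,
then \(\mu * \mu \ne \mu\) for every mean \(\mu\) on \(S\).}
\end{quote}
The theorem can now also be deduced from OpenAI's result that \(F\) is nonamenable \cite{OpenAI}.
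That route is much less elementary: even in the streamlined account of Kim and Lodha \cite{KL},
it relies on a Lipschitz self-map of the Hilbert ball without approximate fixed points,
due to Benyamini and Sternfeld \cite{BS}.

The simplest earlier proof that I know of is Moore's own.
He builds a set \(Z\) and a decreasing sequence of sets \(T_p\) by a simultaneous recursion, and
computes that an idempotent \(\mu\) would satisfy \(\mu(T_p) = (1-\mu(Z))^p\).
He then excludes \(\mu(Z) > 0\) and \(\mu(Z) = 0\) by two different arguments.
In this note I replace these sets by a single integer valued counter.
An idempotent mean would have to give all level sets of the counter the same measure,
hence measure \(0\), and this in turn forces one of them to have measure \(1\).
The simultaneous recursion, the power formula, and the case of positive measure all disappear.
The counter also refutes the Hindman-type conjecture, with one use of the pigeonhole principle
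in place of the three claims of \cite[\S3]{Moore}.

Two ideas are taken from \cite{Moore}, although none of its results are assumed.
One is the observation that an idempotent mean concentrates on large terms.
The other is to exploit the order of integration by testing the right factor of a product
against the size of the left factor; our last step corresponds to Moore's case \(\mu(Z) = 0\).
The counter itself can be viewed as a variant of the parity coloring with which Moore excludes
idempotent ultrafilters in \cite[\S1]{Moore_conj}, with the period now allowed to grow.

Below, \(\N\) is the set of nonnegative integers, and \(i,k,l,m,n,p\) denote elements of \(\N\).
For a function \(f\) on \(S\), we abbreviate \(\mu(\{s \in S \mid f(s) = n\})\) to \(\mu(f = n)\),
and likewise for inequalities.

\section{No mean on a free binary system is idempotent}

Suppose that \((S,*)\) is freely generated by a nonempty set \(I\) of any cardinality.
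The elements of \(S\) are then the formal terms over \(I\): each one is either a generator or
a product \(a * b\) of uniquely determined shorter terms.
Write \(\#(s)\) for the number of occurrences of generators in \(s\), so that
\(\#(s) \geq 1\) and \(\#(a*b) = \#(a) + \#(b)\).

The counter \(h : S \to \N\) is \(0\) on \(I\) and is given on products by the recursion
\[
h(a * b) :=
\begin{cases}
h(b) + 1 & \textrm{if } h(b) < \#(a), \\
0 & \textrm{otherwise.}
\end{cases}
\]
Thus \(h(a*b) = n+1\) exactly when \(\#(a) > n\) and \(h(b) = n\),
while \(h(a*b) = 0\) exactly when \(h(b) \geq \#(a)\).
Putting these two descriptions into the definition of the product gives the following,
for all means \(\mu\) and \(\nu\) on \(S\) and all \(n\).

\begin{fact} \label{step}
\(\mu * \nu (h = n+1) = \mu(\# > n) \, \nu(h = n)\).
\end{fact}

\begin{fact} \label{reset}
\(\mu * \nu (h = 0) = \int \nu(h \geq \#(a)) \ d\mu(a)\).
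\end{fact}

To prove the theorem, assume that \(\mu * \mu = \mu\).
Since \(\#(a*b) > \#(b)\),
\[
\mu(\# > n+1) = \mu * \mu(\# > n+1) \geq \mu(\# > n).
\]
As \(\mu(\# > 0) = 1\), it follows that \(\mu(\# > n) = 1\) for every \(n\).
Fact \ref{step} now reads
\[
\mu(h = n+1) = \mu(h = n).
\]
Infinitely many disjoint sets of equal measure must be null, so \(\mu(h = n) = 0\) for every \(n\).
By finite additivity, \(\mu(h \geq \#(a)) = 1\) for each \(a \in S\).
But then Fact \ref{reset} gives \(\mu(h = 0) = 1\), a contradiction.
This completes the proof.

The argument never needed the two factors to be equal once \(\mu(\# > n) = 1\) was known for all \(n\).
It therefore shows that for any \(\mu\) with this property, the equation \(\mu * \nu = \nu\) is not
satisfied by any mean \(\nu\).
When \(I\) is finite, this applies to every \(\mu\) which vanishes on finite sets.

\section{Hindman's Theorem fails for right associated products}

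We now take \(S\) to have a single generator \(\var\) and keep the counter \(h\) from above.
If a mean \(\mu\) concentrates on the finite set \(\{s \in S \mid \#(s) = p\}\), put \(\#(\mu) := p\).
A sequence \((\mu_i \mid i \in \N)\) of such means is \emph{increasing} if
\(\#(\mu_0) < \#(\mu_1) < \cdots\); in that case \(\#(\mu_i) > i\) for all \(i\).
For a term \(s\) with \(\#(s) = n\), let \(s(\nu_0,\ldots,\nu_{n-1})\) be the product of the means
\(\nu_0,\ldots,\nu_{n-1}\), in this order, bracketed as in \(s\).
Conjecture 1.3 of \cite{Moore_conj} makes the following prediction:
\begin{quote}
\emph{For each \(c : S \to [0,1]\) and \(\epsilon > 0\), some \(r \in [0,1]\) and some increasing
sequence \((\mu_i \mid i \in \N)\) satisfy
\[
\Big| \int c \ d s(\mu_{i_0},\ldots,\mu_{i_{n-1}}) - r \Big| < \epsilon
\]
for all terms \(s\) and all \(i_0 < \cdots < i_{n-1}\) admissible for \(s\), where \(n = \#(s)\).}
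\end{quote}
Only one feature of admissibility matters here, and it is immediate from the definition
(see \cite[\S4]{Moore_conj}, where it is noted explicitly):
any \(n\) positive integers, listed in increasing order, are admissible for
the right associated term \(\var * (\var * (\cdots * \var))\) of size \(n\).
The conjecture thus covers all of the means
\[
\mu_{i_0} * (\mu_{i_1} * (\cdots * \mu_{i_{n-1}})) \qquad (0 < i_0 < \cdots < i_{n-1}),
\]
which we call the \emph{right associated products} of the sequence.

\begin{claim}
For every \(l \geq 1\), every increasing sequence \((\mu_i \mid i \in \N)\) has
right associated products \(\nu\) and \(\nu'\) with
\(\nu(h = 0) \leq 1/l\) and \(\nu'(h = 0) \geq 1 - 1/l\).
\end{claim}

\begin{proof}
Put \(p := \#(\mu_1)\) and \(m := lp\), so that \(m \geq 2\).
Let \(\nu_{2m} := \mu_{2m}\) and, working downward, let \(\nu_i := \mu_i * \nu_{i+1}\) for
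\(m \leq i < 2m\).
For such \(i\) we have \(\#(\mu_i) > m\), so by Fact \ref{step}
\[
\nu_i(h = n+1) = \nu_{i+1}(h = n) \qquad (n < m).
\]
If \(k < l\) and \(n < p\), then \(kp + n < m\), and \(kp\) applications of this identity give
\(\nu_m(h = kp+n) = \nu_{m+kp}(h = n)\).
Summing over these \(k\) and \(n\),
\[
\sum_{k < l} \nu_{m+kp}(h < p) = \nu_m(h < m) \leq 1.
\]
Hence there is a \(k < l\) for which \(\nu := \nu_{m+kp}\) satisfies \(\nu(h < p) \leq 1/l\),
and in particular \(\nu(h = 0) \leq 1/l\).
Since \(m \geq 2\), the mean \(\nu' := \mu_1 * \nu\) is also a right associated product.
By Fact \ref{reset}, \(\nu'(h = 0) = \nu(h \geq p) \geq 1 - 1/l\).
\end{proof}

Finally, let \(c\) be the characteristic function of \(\{s \in S \mid h(s) = 0\}\) and let
\(0 < \epsilon < 1/2\).
Applying the Claim with \(1 - 2/l > 2\epsilon\), we find for any increasing sequence
two admissible products whose integrals of \(c\) differ by more than \(2\epsilon\).
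No \(r\) is within \(\epsilon\) of both, so the conjecture fails.

\end{document}
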